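\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\C{{\mathbb{C}}}
\def\mf#1{{\mathfrak{#1}}}
\def\mc#1{{\mathcal{#1}}}
\def\F{{\mathcal{F}}}
\def\tF{{\widetilde{\mathcal{F}}}}
\def\qana{m_\mu^{P,\lambda}}
\def\jump{r_\mu^{X,\lambda}}
\def\tjump{\widetilde{r}_\mu^{\,X,\lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A Counting Proof of the Parabolic Brylinski Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semisimple group and let $X$ be an even nilpotent with associated Levi subgroup $L$. A theorem of Hague asserts that, under a cohomology vanishing hypothesis, the filtration defined by $X$ on the $L$-multiplicity spaces of an irreducible $G$-module is counted by a parabolic $q$-analog of weight multiplicity. We give a short proof: a geometric series yields an inequality in each degree, and setting $q=1$ forces equality. The statement needs one correction, namely that powers of $X$ be applied to whole $L$-submodules and not only to their highest weight vectors. We determine exactly when the uncorrected statement holds, and we end with examples where it fails.
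\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be an irreducible representation of a complex semisimple group $G$. The kernels of the powers of a principal nilpotent filter each weight space of $V$. Brylinski \cite{Bry89} showed that for a dominant weight the jumps of this filtration are the coefficients of Lusztig's \textbf{$q$-analog of weight multiplicity} \cite{L83}, assuming a cohomology vanishing statement that was later proved in general by Broer \cite{Bro93}. An algebraic proof is given in \cite{JLZ}. The main theorem of Hague's paper \cite[Theorem 3.11]{Hag} extends Brylinski's theorem to \textbf{even} nilpotents $X$. The Borel subgroup is replaced by a parabolic $P$, and weight spaces are replaced by multiplicity spaces for its Levi factor $L$.

Hague's proof, the only one we know in this generality, follows Brylinski's. It realizes $G/L$ as an affine bundle over $G/P$, constructs a filtered sheaf of infinite rank, identifies the associated graded sheaf, and then lifts sections by induction through long exact sequences. Li's recent short-root analog \cite{Li} also goes through an affine bundle. For the Borel subgroup, Slofstra \cite[\S 3]{Sl} carries the argument out on a single fiber, with the lifting done in Lie algebra cohomology, and Fei and Zhang \cite[Proposition 1.3]{FZ} give a short proof that the filtration is a filtration by polynomial degree.

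The proof given here has no lifting step. Lifting serves to show that certain injections are onto, and this follows by counting, because at $q=1$ the theorem is Kostant's branching formula. Since only the injections are needed, the affine bundle and the filtered sheaf can be dropped as well, and we write the injections down by a formula. We keep Brylinski's idea of taking the leading term of a polynomial map and testing it on a dense orbit. The formula is the usual perturbation series for an eigenvector; related expansions occur in \cite{BKK} and \cite[\S 1.2]{FZ}. The proof uses $sl_2$-theory, Frobenius reciprocity, Weyl's character formula and Bott's theorem, and it uses no result of \cite{Hag} or \cite{Bry89}.

\textbf{Read literally, \cite[Theorem 3.11]{Hag} is false.} The filtration is defined there by applying powers of $X$ to an $L$-highest weight vector, whereas they must be applied to the $L$-module that the vector generates. The corrected filtration is the one that the sheaves in \cite{Hag} actually compute (Remark \ref{rem:gap}). In section \ref{sec:bk} we prove the corrected theorem for every even nilpotent and every weight allowed in \cite{Hag}, and we deduce the literal statement under a cyclicity condition. The remaining sections are not needed for the proof. Section \ref{sec:sharp} shows that the cyclicity condition is necessary, and section \ref{sec:examples} gives counterexamples to the literal statement.

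\section{Notation}

We mostly follow \cite{Hag}. The group $G$ is semisimple and simply connected over $\C$, with Lie algebra $\mf g$, maximal torus $T$ and Borel subgroup $B \supseteq T$. Write $\mf h$ for the Lie algebra of $T$ and $\mf n$ for the nilradical of the Lie algebra of $B$. The weights of $\mf n$ are the positive roots $\Delta^+$, and $\rho$ is half their sum. The simple roots, the dominant weights and the Weyl group are $\pi$, $D$ and $W$, and $w*\lambda := w(\lambda+\rho)-\rho$. The irreducible $G$-module of highest weight $\mu\in D$ is $V(\mu)$.

For a parabolic $P\supseteq B$ write $P = LU_P$, where $L\supseteq T$ is a Levi factor and $U_P$ is the unipotent radical. The Lie algebras of $P$, $L$, $U_P$ are $\mf p$, $\mf l$, $\mf u$. The positive roots, simple roots and Weyl group of $L$ are $\Delta_P^+$, $\pi_P$ and $W_P$. A weight $\nu$ is \textbf{$P$-dominant} if $\nu(\alpha^\vee)\geq 0$ for all $\alpha\in\pi_P$. In that case $V^P(\nu)$ is the irreducible $L$-module of highest weight $\nu$, on which we let $U_P$ act trivially. The multiplicity of an irreducible module $N'$ as a composition factor of $N$ is $[N:N']$. A group in a superscript denotes invariants, and an element in a superscript denotes a stabilizer.

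A $P$-module $N$ gives a vector bundle $G\times^P N$ on $G/P$, with sheaf of sections $\mc L_P(N)$. Put $\mc L_P(\nu) := \mc L_P\big(V^P(\nu)^*\big)$, and let $p$ be the projection from $T^*(G/P) = G\times^P\mf u$ to $G/P$.

\section{The BK-filtration of an even nilpotent}\label{sec:bk}

\subsection{Definitions and main result}

\subsubsection{Even nilpotents}

Throughout, $X$ is an \textbf{even nilpotent in good position}. This means that $X$ is the nilpositive element of an $sl_2$-triple with semisimple element $2H$, where $H\in\mf h$ and $\alpha(H)$ is a nonnegative integer for each $\alpha\in\pi$. In particular $[H,X]=X$. We take $P$ to be the \textbf{associated} parabolic, so that $\mf l$ is the kernel of $\operatorname{ad}H$ and $\mf u$ is the sum of its eigenspaces with positive eigenvalue.

By $sl_2$-theory, $\operatorname{ad}X$ maps the $j$-eigenspace of $\operatorname{ad}H$ onto the $(j+1)$-eigenspace for each $j\geq0$. Hence $[\mf p,X]=\mf u$, and so
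\begin{equation}\label{eq:dense}
P.X \text{ is open and dense in } \mf u .
\end{equation}

\subsubsection{Filtrations and $q$-analogs}

Let $\mu\in D$ and let $\lambda$ be $P$-dominant. Put $V:=V(\mu)$ and $E:=V^P(\lambda)$, and choose a highest weight vector $v_\lambda\in E$. Let $\mc W\subseteq V$ be the space of $L$-highest weight vectors of weight $\lambda$.

\begin{definition}
For $n\geq -1$ put
\begin{align*}
\F^n &:= \{v\in\mc W : X^{n+1}v=0\},\\
\tF^n &:= \{v\in\mc W : X^{n+1}(g.v)=0 \text{ for all } g\in L\}.
\end{align*}
The \textbf{jump polynomials} of these filtrations are
$$\jump(q) := \sum_{n\geq0}\dim(\F^n/\F^{n-1})\,q^n, \qquad \tjump(q) := \sum_{n\geq0}\dim(\tF^n/\tF^{n-1})\,q^n .$$
\end{definition}

The generalized Brylinski-Kostant filtration, or \textbf{BK-filtration}, is defined in \cite{Hag} to be $\F$. Its corrected form is $\tF$.

Consider the $P$-module $M:=\Hom_\C(E,V)$. We identify $M^L=\Hom_L(E,V)$ with $\mc W$ by $\phi\mapsto\phi(v_\lambda)$. Since $X$ kills $E$, it acts on $M$ by $\phi\mapsto X\circ\phi$. Since $L.v_\lambda$ spans $E$, we get
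$$\tF^n=\{\phi\in M^L : X^{n+1}\phi=0\}.$$

Define polynomials $p_q^P(\gamma)$ by
$$\sum_\gamma p^P_q(\gamma)\,e^\gamma \,=\, \prod_{\beta\in\Delta^+\setminus\Delta_P^+}(1-qe^\beta)^{-1} \,=\, \sum_{n\geq0}q^n\ch S^n(\mf u).$$
The \textbf{parabolic $q$-analog} is
$$\qana(q):=\sum_{w\in W}(-1)^{l(w)}\,p_q^P(w*\mu-\lambda).$$

\subsubsection{Main result}

\begin{theorem}\label{th:main}
Let $X$ be an even nilpotent in good position, with associated parabolic $P$. Let $\lambda$ be a $P$-dominant weight (for instance, $\lambda\in D$) such that
\begin{equation}\label{eq:van}
H^i\big(T^*(G/P),\,p^*\mc L_P(\lambda)\big)=0 \quad\text{for all } i>0 .
\end{equation}
Then $\tjump(q)=\qana(q)$ for all $\mu\in D$.
\end{theorem}

\begin{corollary}\label{cor:literal}
Assume \eqref{eq:van}. For a given $\mu\in D$, the identity $\jump(q)=\qana(q)$ holds if and only if $\F=\tF$. It holds for all $\mu\in D$ if $L^X.v_\lambda$ spans $E$.
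\end{corollary}

\begin{proof}
Since $\tF^n\subseteq\F^n$ for all $n$, the two filtrations have the same jump polynomial exactly when they coincide. If $\phi(v_\lambda)\in\F^n$, then the kernel of $X^{n+1}\circ\phi$ is an $L^X$-stable subspace of $E$ containing $v_\lambda$. When $L^X.v_\lambda$ spans $E$, this gives $\phi\in\tF^n$.
\end{proof}

\begin{remark}
The cyclicity condition in Corollary \ref{cor:literal} is automatic when $\dim E=1$. This covers $P=B$, which is Brylinski's theorem, and also $\lambda=0$. For $G=SL_n$, hypothesis \eqref{eq:van} is now known for all $\lambda\in D$, by Kato \cite{Ka} and Grantcharov \cite{Gr}.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection{Outline of proof}

Let $I_n$ be the space of $P$-equivariant polynomial maps $\mf u\to M$ that are homogeneous of degree $n$, and let $m_n$ be the coefficient of $q^n$ in $\qana(q)$. We embed $\tF^n/\tF^{n-1}$ in $I_n$. Under \eqref{eq:van} the dimension of $I_n$ is an Euler characteristic, which equals $m_n$. The resulting inequalities are equalities because their sum over $n$ is an equality.

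\subsubsection{The proof}

\begin{lemma}\label{lem:embed}
For each $n\geq0$ there is a linear injection $\tF^n/\tF^{n-1}\hookrightarrow I_n$.
\end{lemma}

\begin{proof}
Let $M_+$ be the sum of the eigenspaces of $H$ in $M$ with positive eigenvalue. The group $L$ preserves each eigenspace and $\mf u$ raises eigenvalues. So $M_+$ is $P$-stable, and $H+z$ is invertible on $M_+$ for every $z\in\mf u$.

Let $0\neq\phi\in M^L$. Then $H\phi=0$ and $\mf u\phi\subseteq M_+$. Hence the coset $\phi+M_+$ is $P$-stable and contains exactly one vector killed by $H+z$. This vector is
$$f_\phi(z)=\sum_{k\geq0}f_{\phi,k}(z), \qquad f_{\phi,k}(z):=(-H^{-1}z)^k\,\phi ,$$
where $H^{-1}$ is the inverse of $H$ on $M_+$. Indeed, the sum is finite because $z$ raises eigenvalues, and it telescopes to $0$ when $H+z$ is applied. The term $f_{\phi,k}$ is homogeneous of degree $k$ in $z$. Since $HX^k\phi=kX^k\phi$, we have
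\begin{equation}\label{eq:atX}
f_{\phi,k}(X)=\frac{(-1)^k}{k!}\,X^k\phi .
\end{equation}

Let $d$ be the degree of $f_\phi$. For $g\in P$ write $g.H=H+c$ with $c\in\mf u$. The vector $g.f_\phi(z)$ lies in $\phi+M_+$ and is killed by $g.(H+z)=H+c+g.z$. By uniqueness,
\begin{equation}\label{eq:equiv}
g.f_\phi(z)=f_\phi(c+g.z).
\end{equation}
The terms of degree $d$ in $z$ give $g.f_{\phi,d}(z)=f_{\phi,d}(g.z)$. Thus $f_{\phi,d}$ is a nonzero element of $I_d$, and by \eqref{eq:dense} it cannot vanish at $X$. By \eqref{eq:atX}, $d$ is therefore the largest $k$ with $X^k\phi\neq0$.

We have shown that $\phi\in\tF^n$ if and only if $\deg f_\phi\leq n$. Hence $\phi\mapsto f_{\phi,n}$ is a linear map $\tF^n\to I_n$ with kernel $\tF^{n-1}$.
\end{proof}

The next lemma is classical, and we include the computation. Part (i) is Kostant's branching formula, and part (ii) is the parabolic form of a calculation of Hesselink \cite{He}. We use Bott's theorem \cite{Bo} in the following form: for $P$-dominant $\nu$, the module $V^*$ occurs in $H^i(G/P,\mc L_P(\nu))$ once if $\nu=w*\mu$ for some $w\in W$ of length $i$, and otherwise it does not occur.

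\begin{lemma}\label{lem:char}
Put $N_n:=S^n(\mf u)\otimes E$. Then
\begin{enumerate}[(i)]
\item $\sum_n m_n=\dim M^L$;
\item $m_n=\sum_i(-1)^i\,\big[H^i\big(G/P,\mc L_P(N_n^*)\big):V^*\big]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=\prod_{\beta\in\Delta_P^+}(1-e^{-\beta})$. Since $W_P$ fixes the sum of the roots of $\mf u$, Weyl's formula for $L$ can be written $\delta\ch V^P(\nu)=\sum_{y\in W_P}(-1)^{l(y)}e^{y*\nu}$. Only $y=1$ gives a $P$-dominant exponent. So for any finite-dimensional $L$-module $N$, the multiplicity $[N:V^P(\nu)]$ is the coefficient of $e^\nu$ in $\delta\ch N$.

(i) Weyl's formula for $G$ gives
$$\delta\ch V=\sum_{w\in W}(-1)^{l(w)}e^{w*\mu}\prod_{\beta\in\Delta^+\setminus\Delta_P^+}(1-e^{-\beta})^{-1}.$$
The coefficient of $e^\lambda$ is $\dim M^L$ on the left and $\qana(1)$ on the right.

(ii) Taking $N=N_n$, and using the $W_P$-invariance of $p_q^P$, we get
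\begin{align*}
\sum_n\,[N_n:V^P(\nu)]\,q^n&=\sum_{y\in W_P}(-1)^{l(y)}p_q^P(\nu-y*\lambda)\\
&=\sum_{y\in W_P}(-1)^{l(y)}p_q^P(y*\nu-\lambda).
\end{align*}
By Bott's theorem and the additivity of Euler characteristics, the right side of (ii) is $\sum_w(-1)^{l(w)}[N_n:V^P(w*\mu)]$, summed over those $w$ for which $w*\mu$ is $P$-dominant. Each element of $W$ is uniquely a product $yw$ with $y\in W_P$ and $w$ of this kind. Substituting $\nu=w*\mu$ above therefore gives $m_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The morphism $p$ is affine and $p_*p^*\mc L_P(\lambda)=\bigoplus_n\mc L_P(N_n^*)$. So \eqref{eq:van} says that no $\mc L_P(N_n^*)$ has higher cohomology. By Lemma \ref{lem:char}(ii) and Frobenius reciprocity,
$$m_n=\big[H^0\big(G/P,\mc L_P(N_n^*)\big):V^*\big]=\dim\Hom_P(N_n,V)=\dim I_n .$$
Lemma \ref{lem:embed} now gives
$$\dim(\tF^n/\tF^{n-1})\leq m_n \quad\text{for all } n\geq0 .$$
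The left sides add up to $\dim M^L$ because $X$ is nilpotent, and so do the right sides by Lemma \ref{lem:char}(i). Hence equality holds for every $n$.
\end{proof}

\section{The uncorrected filtration}\label{sec:sharp}

\begin{remark}\label{rem:gap}
By \eqref{eq:equiv}, the map $H+z\mapsto f_\phi(z)$ is a $P$-equivariant map $H+\mf u\to M$ with value $\phi$ at $H$. The auxiliary filtration $\mc H$ of \cite[Definition 3.22]{Hag} is defined by the degree of this map, so $\mc H=\tF$. The error in \cite{Hag} is the assertion $\mc H=\F$ of its Theorem 3.23. The proof sketched there passes from the degree of an $E^*$-valued polynomial to the degree of one coordinate of it, namely its value on $v_\lambda$.
\end{remark}

We now show that Corollary \ref{cor:literal} cannot be improved.

\begin{proposition}\label{pr:sharp}
Assume \eqref{eq:van}. Then $\jump(q)=\qana(q)$ for all $\mu\in D$ if and only if $L^X.v_\lambda$ spans $E$.
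\end{proposition}

\begin{proof}
Suppose that the span $E'$ of $L^X.v_\lambda$ is not $E$. By Corollary \ref{cor:literal} it is enough to find $\mu$ with $\F\neq\tF$. We use the standard decomposition $G^X=L^X\,(U_P)^X$ of the centralizer \cite[Lemma 3.7.3]{CM}. It shows that $G^X\subseteq P$ and that $G^X$ preserves $E'$.

Put $\mf O:=G.X$ and $Y:=G\times^P\mf u$, and let $\tau:Y\to\overline{\mf O}$ be the map $[g,z]\mapsto g.z$. The orbit $Y_0$ of $[1,X]$ is open and dense in $Y$ by \eqref{eq:dense}, and $\tau$ maps it isomorphically onto $\mf O$ because $G^X\subseteq P$. All other orbits in $Y$ have smaller dimension, so $\tau^{-1}(\mf O)=Y_0$. The annihilator of $E'$ in $E^*$ defines a nonzero $G$-stable subbundle $\mc A$ of $p^*\mc L_P(\lambda)$ over $Y_0$. Let $\Gamma$ be the $G$-module of global sections of $p^*\mc L_P(\lambda)$ whose restriction to $Y_0$ lies in $\mc A$.

Choose a nonzero $h\in\C[\overline{\mf O}]$ that vanishes outside $\mf O$. The locus $h\circ\tau\neq0$ is a nonempty affine open subset of $Y_0$, so $\mc A$ has a nonzero section there. After multiplication by a power of $h\circ\tau$, this extends to a global section of $p^*\mc L_P(\lambda)$ \cite[Lemma II.5.14]{Har}, which lies in $\Gamma$ by density. Thus $\Gamma\neq0$, and we may choose $\mu$ so that $V^*=V(\mu)^*$ embeds in $\Gamma$.

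Restricting these sections to the fiber $\mf u$, we obtain a nonzero $P$-equivariant polynomial map $f:\mf u\to\Hom_\C(V^*,E^*)=M$ with $f(X)v_\lambda=0$. The proof of Theorem \ref{th:main} shows that the injections of Lemma \ref{lem:embed} are bijective. So $f=\sum_nf_{\phi_n,n}$ with $\phi_n\in\tF^n$, and \eqref{eq:atX} gives
$$\sum_n\frac{(-1)^n}{n!}\,X^n\phi_n(v_\lambda)=0 .$$
The summands lie in distinct eigenspaces of $H$, so each is zero. Thus $\phi_n(v_\lambda)\in\F^{n-1}$ for all $n$. But $f\neq0$, so $\phi_n\notin\tF^{n-1}$ for some $n$.
\end{proof}

\section{Examples}\label{sec:examples}

In both examples $\pi_P$ consists of one root $\alpha$, and $\lambda$ and $\lambda+\alpha$ are dominant. Then \eqref{eq:van} holds by \cite[Theorem 4.13]{Hag}, or directly by the following argument from \cite{Bro94}. Consider the exact sequence of $B$-modules
$$0\to S(\mf n^*)\otimes\C_{-\lambda-\alpha}\to S(\mf n^*)\otimes\C_{-\lambda}\to S(\mf u^*)\otimes\C_{-\lambda}\to0 .$$
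By \cite{Bro93}, the sheaf $\mc L_B(S(\mf n^*)\otimes\C_{-\nu})$ on $G/B$ has no higher cohomology when $\nu\in D$. So the sheaf given by the third term has none either, and pushing it forward to $G/P$ gives \eqref{eq:van}.

\subsection{Example 1}

Let $G=SL_4$, with matrix units $e_{ij}$, simple roots $\alpha_i$ and fundamental weights $\chi_i$. Take
$$X=e_{12}+e_{24},\qquad H=\operatorname{diag}(1,0,0,-1).$$
This is the even nilpotent in good position used in \cite[\S 5.1]{Hag}, and $\pi_P=\{\alpha_2\}$. Let $\lambda=\rho$ and $\mu=\rho+\alpha_3=\chi_1+3\chi_3$. The weight $\lambda+\alpha_2=3\chi_2$ is dominant, so all the hypotheses of \cite[Theorem 3.11]{Hag} hold.

For $w\neq1$ the difference $\mu-w*\mu$ is greater than or equal to one of $2\alpha_1$, $\alpha_2$, $4\alpha_3$. Hence $w*\mu-\lambda$ is not a nonnegative combination of simple roots, and
$$\qana(q)=p_q^P(\alpha_3)=q .$$

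Let $v_\mu$ be a highest weight vector of $V$. The $\lambda$-weight space of $V$ is spanned by $v=e_{43}v_\mu$, which is killed by $e_{12}$, $e_{23}$ and $e_{24}$. So $\mc W=\C v$ and $Xv=0$, whence
$$\jump(q)=1\neq\qana(q).$$
On the other hand, the $L$-module generated by $v$ has basis $v,\,e_{32}v$, and
$$Xe_{32}v=-e_{34}v=-3v_\mu .$$
This module is killed by $X^2$ but not by $X$. Thus $\tjump(q)=q$, in agreement with Theorem \ref{th:main}.

\subsection{Example 2}

In general no choice of $X$ within its orbit saves the literal statement. Let $G$ have type $G_2$ and let $X$ be any subregular nilpotent in good position. Then $X$ is even and distinguished, $\pi_P$ consists of one root $\alpha$, and $L^X$ is the symmetric group $S_3$ \cite[Chapter 8]{CM}. Take $\lambda=6\rho$. Then $\lambda+\alpha\in D$, so \eqref{eq:van} holds. The module $E$ has dimension $7$, so it is not spanned by $L^X.v_\lambda$, which has at most $6$ elements. By Proposition \ref{pr:sharp} there is $\mu\in D$ with $\jump(q)\neq\qana(q)$.

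\end{document}
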